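\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\underline{M}}
\newcommand{\N}{\underline{N}}
\newcommand{\R}{\underline{R}}
\newcommand{\A}{\underline{\mathbb{A}}}
\newcommand{\Z}{\underline{\mathbb{Z}}}
\newcommand{\uS}{\underline{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Per}{Per}

\title[The $RO(G)$-graded homotopy of $H\underline{M}$ for cyclic groups]{The $RO(G)$-graded homotopy of $H\underline{M}$ for cyclic groups and arbitrary coefficients}
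\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the $RO(G)$-graded homotopy Mackey functors of $H\M$ for every finite cyclic group $G$ and every Mackey functor $\M$, integrally and in all degrees. When $\M$ is a Green functor we also compute all products. For $G=C_{p^k}$ the answer is the cohomology of an explicit complex with at most $2k+1$ summands in each degree. This extends the cellular formulas of Sikora and Yan from actual to virtual representations, and it settles the extension problems in their induction theorems. As applications we obtain minimal cochain complexes for the virtual representation spheres of $C_{p^k}$, and the exact vanishing and $a_V$-isomorphism regions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finite group and $\M$ a Mackey functor. The coefficients $H\M_\star$ of Bredon cohomology are graded on $RO(G)$, and they are usually nonzero in infinitely many degrees. They form the input of the Postnikov spectral sequence for the $RO(G)$-graded homotopy of a $G$-spectrum. Any Mackey functor can occur there, so one would like a formula for $H\M_\star$ that is valid for all $\M$.

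For $G=C_{p^k}$, Sikora and Yan \cite{SY} wrote down the cellular chains and cochains of $S^V$ for an \emph{actual} representation $V$ and arbitrary $\M$. This gives the positive and negative cones of $H\M_\star$. In the remaining degrees, where irreducible representations occur with both signs, their two induction theorems place $H\M_V$ in exact sequences involving smaller groups. The connecting maps and the extensions are not determined. They work $p$-locally, and for a general Green functor their multiplicative results concern the Euler and orientation classes.

In this paper we give a formula in every degree. It needs no induction on the group, it holds integrally, it comes with restrictions, transfers and all products, and it extends to all finite cyclic groups.

\subsection*{Cochains for virtual representation spheres}
Let $G=C_{p^k}$, let $H_i$ be its subgroup of order $p^i$, and put $d_i=\dim V^{H_i}$. Let $Q_i$ be the ($p$-localized) periodic Tate complex of $G/H_i$ with coefficients in $\M(H_i)$. Let $Y_i$ be obtained by splicing, along the transfer, the periodic chain complex of $G/H_{i-1}$ with coefficients in $\M(H_{i-1})$ to the periodic cochain complex of $G/H_i$ with coefficients in $\M(H_i)$. Both are twisted by the orientation character of $V^{H_i}$. Our main result is Theorem \ref{thm main}.

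\begin{theorem*}
For every virtual representation $V$ and every Mackey functor $\M$, the group $H\M^G_{V-r}$ is naturally isomorphic to the $r$-th cohomology of the complex
\[
C^r(V;\M)=\bigoplus_{i=0}^{k}Y_i^{r-d_i}\oplus\bigoplus_{i=0}^{k-1}Q_i^{r-1-d_i},\qquad
\delta(y,q)=(\partial y_i,\ \psi y_i-\kappa y_{i+1}-\partial q_i)_i .
\]
Each component of $\psi$ and $\kappa$ is an explicit scalar times an identity, a restriction or a transfer of $\M$.
\end{theorem*}

The number of summands does not depend on $V$. No formula with this property exists for a non-cyclic $p$-group (Remark \ref{rem noncyclic}).

\subsection*{Mackey functor and multiplicative structure}
Theorems \ref{thm mackey}, \ref{thm product} and \ref{thm cyclic} give the rest of the structure.

\begin{theorem*}
The restrictions and transfers of $H\M_\star$, and the products in $H\R_\star$ for every Green functor $\R$, are induced by explicit chain maps of the complexes $C(V;-)$. For an arbitrary finite cyclic group, $H\M_\star$ with all of this structure is an explicit fibre product of such computations for the Sylow subgroups.
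\end{theorem*}

The proofs rest on a rigidity statement (Lemma \ref{lem rigid}). Since $S^V$ is invertible, a chain map that is natural in $\M$ is determined by its effect on geometric fixed points. Allowing all coefficients at once is therefore an advantage: it suffices to find \emph{some} natural formula with the correct effect on fixed points.

\subsection*{Minimal complexes}
Cancelling the invertible components of $\delta$ leaves a complex with $1+\sum_i|d_i-d_{i+1}|$ terms, and we show that none of them can be spared (Theorem \ref{thm minimal}). For an actual representation this is the number of cells in \cite{SY}. We deduce exactly where $H\M_\star$ vanishes for all $\M$, and exactly where an Euler class acts isomorphically for all $\M$.

\subsection*{Related work}
For groups of prime order and arbitrary $\M$, see Ferland--Lewis \cite{FL} and Sikora \cite{Si}. For larger cyclic groups, the computations outside the two cones that we know of concern particular coefficients. Zeng \cite{Ze} treated $\Z$ over $C_{p^2}$. Ayala, Mazel-Gee and Rozenblyum \cite{AMR} gave chain complexes, restrictions and transfers for $\Z$ over $C_{p^k}$ with $p$ odd, and they proposed other coefficients and products as further problems. Basu and Dey \cite{BD} computed several regions for $\Z$ and for the Burnside functor $\A$, and Dugger and Hazel \cite{DH} studied $\Z$ for groups of odd order. Zhang \cite{Zh} computed the graded Tambara functor of $H\Z$ for all cyclic groups. His result includes norms, which we do not treat.

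The shape of our complex is not new. It is modelled on the iterated Tate pullback of Nikolaus--Scholze \cite[Corollary II.4.7]{NS}, which goes back to Greenlees--May \cite{GM} and underlies both \cite{AMR} and \cite{Zh}. Our constants $c_i$ correspond to the gluing invariants in \cite{AMR}. What we add is a strict algebraic model that is valid for all $\M$ and all primes, with its transfers and products. The cup product on a periodic complex is that of Cartan--Eilenberg \cite[XII.7]{CE}. The splitting used in Section \ref{sec cyclic} is standard; see \cite{Th,Liu}.

\subsection{Notation and conventions}
The group $G$ is finite cyclic with generator $\gamma$, and its subgroup of index $m$ is given the generator $\gamma^m$. We write $\M(H)=\M(G/H)$ and $H\M^H_V=[S^V,H\M]^H$. The element $\gamma$ acts on $\M(H)$ by restriction along the translation $x\mapsto\gamma x$ of $G/H$. We denote by $\overline M(H)$ the quotient of $\M(H)$ by the transfers from proper subgroups, and by $A(G)$ the Burnside ring. Finally, $N_m(g)=1+g+\dots+g^{m-1}$.

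\section{Basics}
\subsection{The \texorpdfstring{$RO(G)$}{RO(G)}-grading}
For $w\geq1$ let $\lambda^w$ be $\mathbb C$ with $\gamma$ acting by rotation through $2\pi w/|G|$. Fix a one-dimensional real representation $\alpha$. A \emph{grading} is a finite formal sum
\[
V=b\alpha+\sum_{w\geq1}a_w\lambda^w,\qquad b,a_w\in\ZZ .
\]
If $\alpha$ is taken to be the sign representation when $|G|$ is even, then every element of $RO(G)$ has the form $V-r$ with $r\in\ZZ$. We also allow $\alpha$ to be trivial, so that gradings restrict to gradings.

The standard orientations of $\mathbb R$ and $\mathbb C$ orient all the fixed spheres $S^{V^H}$. Call a function $H\mapsto\pm1$ an \emph{admissible sign} if it depends only on whether $H\subset\ker\alpha$. Permuting or cancelling smash factors changes the orientations by an admissible sign. Every admissible sign is the degree function of a unit of $A(G)$, namely $\pm1$ or $\pm(1-[G/\ker\alpha])$. We identify $S^V\wedge S^{V'}$ with $S^{V+V'}$ by the unique equivalence that preserves all orientations. This fixes the sign convention for products in $H\M_{V-r}^G=\widetilde H^r_G(S^V;\M)$.

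\begin{remark}\label{rem weyl}
Suppose that $x\in\ker\alpha$ or $K\subset\ker\alpha$; every coset of $K$ contains such an $x$. Since $x$ acts on each $\lambda^w$ by a rotation, it acts on $S^V$ by a map that is $K$-homotopic to the integer $\det(x|V)$. Hence the Weyl action of $x$ on $H\M^K_{V-r}$ is $\det(x|V)$ times the map induced by the automorphism $x$ of $\M$.
\end{remark}

\subsection{Cellular cochains and marks}
The homotopy category of $H\A$-modules is symmetric monoidally equivalent to the derived category of Mackey functors \cite[Section 5]{PSW}. Under this equivalence $H\A\wedge S^V$ corresponds to a bounded complex $A^V$ in the Burnside category, namely a tensor product of the reduced cellular chain complexes of $S^\alpha$, the $S^{\lambda^w}$ and their duals. It is invertible up to chain homotopy. Put $\M^V=\M(A^V\times-)$. This is a cochain complex of Mackey functors with
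\[
H^r(\M^V)=H\M_{V-r},\qquad (\M^V)^{V'}\simeq\M^{V+V'} ,
\]
and products are given by the cross product of cochains.

For a finite $G$-set $\Omega$ write $\M_\Omega=\M(\Omega\times-)$. If $\alpha$ or $\lambda^w$ has kernel $H\neq G$, the cell structure by rays and sectors gives
\begin{equation}\label{eq cells}
\M^{\alpha}=[\M\xrightarrow{\res}\M_{G/H}],\qquad
\M^{\lambda^w}=[\M\xrightarrow{\res}\M_{G/H}\xrightarrow{\tau^\sigma-1}\M_{G/H}],
\end{equation}
starting in degree $0$. Here $\tau$ is induced by translation by $\gamma$ on $G/H$, and $\gamma^\sigma$ acts on $\lambda^w$ by the smallest positive rotation. The orientation of $S^{\lambda^w}$ is the sum of the sectors.

We have $\overline{M_\Omega}(H)=\operatorname{Map}(\Omega^H,\overline M(H))$. So $\overline{M^V}(H)$ is the cochain complex of $S^{V^H}$ with coefficients in $\overline M(H)$. For $H\subset K$, restricting to $H$ and evaluating on the orientation gives a chain map
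\[
\chi_H\colon\M^V(K)\to\overline M(H),
\]
with the target placed in degree $\dim V^H$. We call it the \emph{mark} at $H$. On cohomology, marks are multiplicative and commute with restriction. By the double coset formula,
\begin{equation}\label{eq marktr}
\chi_H(\tr_K^Gz)=\sum_{x\in G/K}\det(x|V^H)\,x\,\chi_H(z)\quad\text{if }H\subset K,
\end{equation}
and $\chi_H(\tr_K^Gz)=0$ otherwise.

We use two classical facts \cite{Th}, \cite[Appendix A]{GM}. First, on Mackey functors over $\ZZ[1/|G|]$ the functors $\N\mapsto\overline N(H)$ are exact, and restriction gives
\begin{equation}\label{eq split}
\N(G)\cong\prod_{H\subset G}\overline N(H)^G .
\end{equation}
In particular, the marks are jointly injective on $H\M^K_{V-r}[1/|G|]$. Second, these functors identify rational Mackey functors with the semisimple category of families of $\mathbb Q[G/H]$-modules.

\subsection{Rigidity}
Throughout, \emph{natural} means natural in the coefficients. By the Yoneda lemma, $\M\mapsto\M(\Omega)$ is projective among additive functors of $\M$. Thus $\M^V(K)$ is a bounded complex of projective functors, and natural chain maps out of it lift through natural quasi-isomorphisms, up to natural homotopy. A \emph{model} for $\M^V(K)$ is a complex $Z(\M)$ of additive functors with a natural quasi-isomorphism $\M^V(K)\to Z(\M)$.

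\begin{lemma}\label{lem rigid}
\leavevmode
\begin{enumerate}
\item Let $f$ be a natural chain map from a model for $\M^V(K)$ to a model for $\M^V(K')$. Let $\xi_0$ be a restriction or transfer from level $K$ to level $K'$. If $f(z)$ and $\xi_0(z)$ have the same marks for all cohomology classes $z$ and all $\M$, then $f$ induces $\xi_0$.
\item Let $Z,Z',Z''$ be models at level $G$ for $V$, $V'$ and $V+V'$. A natural chain map $Z(\M)\otimes Z'(\M')\to Z''(\M\square\M')$ that is multiplicative on marks induces the product.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lift $f$ to a natural chain map $\M^V(K)\to\M^V(K')$. By Yoneda it comes from a chain map $A^V\times G/K'\to A^V\times G/K$. As $A^V$ is invertible, this is homotopic to $1\times\xi$ for a morphism $\xi$ of the Burnside category. For rational $\M$ the marks are injective, so $\xi-\xi_0$ acts as zero on every $H^r(\M^V)$. Every rational $\N$ is a sum of Mackey functors of this form, because $\N\simeq(\N^{-V})^V$ and $\N^{-V}$ is homotopy equivalent to its cohomology. The morphism groups of the Burnside category are torsion-free, so $\xi=\xi_0$.

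(2) Natural maps $\M(\Omega)\otimes\M'(\Omega')\to Z''(\M\square\M')$ correspond to elements of $Z''(\A_{\Omega\times\Omega'})$, and so do natural maps $\N(\Omega\times\Omega')\to Z''(\N)$. Hence the pairing, pulled back to cellular cochains, is the cross product followed by a natural chain map. As in (1), it induces $(z,z')\mapsto\xi\cdot zz'$ for a fixed $\xi\in A(G)$. Given $H$, choose rational $\M,\M'$ with $\overline M(H)=\det V^H$ and $\overline{M'}(H)=\det V'^H$. By \eqref{eq split} there are classes with $\chi_H(z)\otimes\chi_H(z')\neq0$. So $\xi$ has degree $1$ on $H$-fixed points for each $H$, and $\xi=1$.
\end{proof}

\subsection{Periodic complexes}\label{sec per}
Let $g$ be an automorphism of an abelian group $D$ with $g^m=1$. The complex $\Per_m(D,g)$ has $D$ in every degree $e\in\ZZ$. Its differential $\partial$ is $g-1$ for even $e$ and $N_m(g)$ for odd $e$. Its cohomology is Tate cohomology of $C_m$ and is killed by $m$.

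Given an equivariant pairing $D\otimes D'\to D''$, write $s=g\otimes1$ and $t=1\otimes g$. We describe a bilinear map by the polynomial in $s,t$ that is applied before multiplying. For arguments of degrees $(e,e')$ we list four values, for the parities
\[
(\text{even},\text{even}),\quad(\text{even},\text{odd}),\quad(\text{odd},\text{even}),\quad(\text{odd},\text{odd}).
\]
In this notation the cup product $\smile$ of periodic complexes is $(1,1,t,T_m)$, where $T_m=\sum_{0\leq u<v<m}s^ut^v$. Its Leibniz rule consists of the following identities, which hold when $t^m=1$:
\begin{equation}\label{eq leibniz}
\begin{aligned}
st-1&=t(s-1)+(t-1),&\qquad N_m(st)&=(s-1)T_m+N_m(t),\\
tN_m(st)&=N_m(s)-(t-1)T_m,&(st-1)T_m&=N_m(s)-tN_m(t).
\end{aligned}
\end{equation}

\section{Cochains of virtual representation spheres}
Until Section \ref{sec cyclic} we take $G=C_{p^k}$ with $k\geq0$. Let $H_i$ be the subgroup of order $p^i$, and put $n_i=p^{k-i}$, $M_i=\M(H_i)$ and $M_{-1}=0$. The symbols $\res$ and $\tr$ without indices refer to adjacent subgroups.

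\subsection{The complex}
To a grading $V=b\alpha+\sum a_w\lambda^w$ we attach
\[
d_i=\dim V^{H_i},\qquad g_i=\det(\gamma|V^{H_i})\,\gamma,\qquad
c_i=\prod_{v_p(w)=i}(w/p^i)^{a_w}\in\ZZ_{(p)}^\times .
\]
If $V$ is orientable, then $g_i=\gamma$ and $d_i-d_{i+1}$ is even for all $i$. Otherwise $p=2$, we have $g_i=-\gamma$ exactly for $i<k$, and $d_i-d_{i+1}$ is odd exactly for $i=k-1$. In both cases $g_i^{n_i}=\gamma^{n_i}$. Put
\[
Q_i=\Per_{n_i}(M_i\otimes\ZZ_{(p)},g_i),\qquad P_i=\Per_{pn_i}(M_{i-1},g_i).
\]
Let $Y_i$ be the following complex, with the first $M_i$ in degree $0$:
\[
\cdots\xrightarrow{N_{pn_i}(g_i)}M_{i-1}\xrightarrow{g_i-1}M_{i-1}\xrightarrow{N_{n_i}(g_i)\tr}M_i\xrightarrow{g_i-1}M_i\xrightarrow{N_{n_i}(g_i)}M_i\xrightarrow{g_i-1}\cdots .
\]
Define $\psi\colon Y_i\to Q_i$ and $\phi\colon Y_i\to P_i$ in degree $e$, with $\ell=\lfloor e/2\rfloor$, by
\[
\psi=\begin{cases}1&e\geq0,\\ p^{-\ell-1}\tr&e<0,\end{cases}
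\qquad\qquad
\phi=\begin{cases}p^{\ell}\res&e\geq0,\\ 1&e<0.\end{cases}
\]

A second description of $Y_i$ will be useful. Write $L_\ell=Y_i^{2\ell}=Y_i^{2\ell+1}$ and $\Phi=\res\tr=N_p(g_i^{n_i})$. Let $X\colon L_\ell\to L_{\ell+1}$ be the identity for $\ell\geq0$, the transfer for $\ell=-1$, and $\Phi$ for $\ell<-1$. The differential in odd degrees is then $XN_{n_i}(g_i)$, and
\begin{equation}\label{eq X}
Xg_i^{n_i}=X,\qquad\psi X=\psi,\qquad\phi X=\Phi\phi .
\end{equation}
Since $N_{pn_i}(g_i)=\Phi N_{n_i}(g_i)$, it follows that $\psi$ and $\phi$ are chain maps.

For $i<k$ define
\[
\iota=(-1)^{(d_i-d_{i+1})e}c_i^{-1}\colon P_{i+1}^{e}\to Q_i^{e+d_{i+1}-d_i},\qquad\kappa=\iota\phi .
\]
The map $\iota$ commutes with $\partial$. This is clear if $d_i-d_{i+1}$ is even. Otherwise $n_i=2$, and the two differentials are $\gamma-(-1)^e$ and its negative.

\begin{definition}
The complex $C(V;\M)$ is given by
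\[
C^r(V;\M)=\bigoplus_{i=0}^{k}Y_i^{r-d_i}\oplus\bigoplus_{i=0}^{k-1}Q_i^{r-1-d_i},\qquad
\delta(y,q)=(\partial y_i,\ \psi y_i-\kappa y_{i+1}-\partial q_i)_i .
\]
Its mark at $H_i$ sends $(y,q)\in C^{d_i}$ to the class of $y_i\in M_i$ in $\overline M(H_i)$.
\end{definition}

Thus $C(V;\M)$ is the mapping fibre of $\psi-\kappa$. The localization in $Q_i$ serves only to make sense of $c_i^{-1}$ and does not change the cohomology of $Q_i$. It may be omitted when all $c_i=1$, which covers the gradings used in \cite{SY}.

\begin{theorem}\label{thm main}
For every grading $V$ there is a natural quasi-isomorphism $\M^V(G)\to C(V;\M)$ that preserves marks up to natural homotopy. In particular, for every Mackey functor $\M$ and every $r\in\ZZ$,
\[
H\M^G_{V-r}\cong H^rC(V;\M).
\]
\end{theorem}

\subsection{Proof of the theorem}
We apply our constructions to a bounded complex $\N$ of Mackey functors by totalizing, so that $C(V;\N)$ has differential $\delta+(-1)^rd_{\N}$. Natural quasi-isomorphisms and natural homotopies extend to such coefficients.

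\begin{lemma}\label{lem acyclic}
The complexes $Y_i(\M_{G/H_j})$ for $i>j$, and $Q_i(\M_{G/H_j})$ for $i\geq j$, are naturally contractible.
\end{lemma}
\begin{proof}
For $l\geq j$, the bijection $(x,y)\mapsto(x,x^{-1}y)$ identifies $\M(G/H_j\times G/H_l)$ with $M_j\otimes\ZZ[G/H_l]$. The Weyl action, restriction and transfer act on the second factor alone, by translation, pullback and pushforward. If $g_i=-\gamma$, then $H_i\subset\ker\alpha$, and multiplication by the character $\alpha$ removes the sign. So, apart from the localization, each complex is $M_j$ tensored with the splice of a periodic resolution of $\ZZ$ and a periodic coresolution of $\ZZ$. This splice is an exact complex of free abelian groups, hence contractible.
\end{proof}

\begin{lemma}\label{lem thom}
Let $\rho$ be $\alpha$ or $\lambda^w$. There is a natural quasi-isomorphism $C(V;\M^\rho)\to C(V+\rho;\M)$. On marks it is evaluation on the orientations of the spheres $S^{\rho^{H_i}}$, up to an admissible sign.
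\end{lemma}
\begin{proof}
If $\rho$ is trivial, the two complexes coincide. So let $\ker\rho=H_j$ with $j<k$, and put $m=\dim\rho$ and $\Gamma=G/H_j$. If $\rho=\lambda^w$, write $w=p^jw'$. Primes on complexes and maps will refer to $V+\rho$. For $i>j$ we have $d_i'=d_i$ and $g_i'=g_i$. For $i\leq j$ we have $d_i'=d_i+m$ and $g_i'=(-1)^mg_i$.

Let $a\colon\M^\rho\to\M$ be the projection to degree $0$. By \eqref{eq cells} and Lemma \ref{lem acyclic}, it induces natural homotopy equivalences on $Y_i$ for $i>j$ and on $Q_i$ for $i\geq j$.

For $l\leq j$, the bijection $(x,y)\mapsto(y^{-1}x,y)$ of $G/H_j\times G/H_l$ gives $\M^\rho(H_l)=M_l\otimes W$, where
\[
W=[\ZZ\xrightarrow{N}\ZZ\Gamma]\qquad\text{or}\qquad W=[\ZZ\xrightarrow{N}\ZZ\Gamma\xrightarrow{\gamma^{-\sigma}-1}\ZZ\Gamma]
\]
and $N$ is the norm element. The Weyl action is diagonal, while restriction and transfer act on the first factor. Define $u\colon W^m\to\ZZ$ by $u(\gamma^v)=(-1)^{mv}$. This is a homotopy equivalence of complexes of abelian groups, and $u\gamma=(-1)^mu$. It therefore induces quasi-isomorphisms $Y_i(\M^\rho)\to Y_i'(\M)$ and $Q_i(\M^\rho)\to Q_i'(\M)$ for $i\leq j$.

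We use $u$ for $i\leq j$ and $a$ for $i>j$. These maps commute with every $\psi$ and $\kappa$, except for $\kappa\colon Y_{j+1}\to Q_j$. Let $E\colon Q_j'(\M)^e\to Q_j(\M)^{e+m}$ be multiplication by $w'$ if $m=2$, and by $(-1)^e$ if $m=1$. By definition $\kappa'=\pm E^{-1}\kappa$ at this place. Here and below $\pm$ is a constant sign, equal to $+$ if $m=2$. We claim that there is a natural homotopy
\begin{equation}\label{eq euler}
a\simeq\pm Eu\colon Q_j(\M^\rho)\to Q_j(\M).
\end{equation}

Put $\varepsilon=(-1)^{d_j}$. Define elements $U_v$ of degree $v$ in $\Per_{n_j}(W^{m-v},(-1)^m\gamma)$ by
\begin{align*}
&U_0=1,\quad U_1=-\varepsilon&&\text{if }m=1,\\
&U_0=1,\quad U_1=-\varepsilon(\gamma^\sigma+\gamma^{2\sigma}+\dots+\gamma^{w'\sigma}),\quad U_2=w'&&\text{if }m=2.
\end{align*}
Using $\gamma^{w'\sigma}=\gamma$ in $\Gamma$, we get $\partial U_{v-1}+(-1)^v\varepsilon\,d_WU_v=0$ for $1\leq v\leq m$, and $\partial U_m=0$. Hence $U(q)=\sum_vq\smile U_v$ is a natural chain map $Q_j'(\M)\to Q_j(\M^\rho)$. It satisfies $uU=1$ and $aU(q)=q\smile U_m=\pm E(q)$. Since $a$ and $E$ are natural homotopy equivalences, so is $U$. Now $aU=\pm EuU$ gives \eqref{eq euler}.

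It follows that $\kappa'a=\pm E^{-1}a\kappa\simeq\pm u\kappa$. If the final sign is negative, then $\rho=\alpha$ and $j+1=k$, and we replace $a$ by $-a$ on $Y_k$. Our maps now commute with $\psi-\kappa$ up to natural homotopy, so they induce a natural quasi-isomorphism of mapping fibres. Its components on the $Y_i$ are $u$ and $\pm a$, which have the stated effect on marks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
It suffices to find a zigzag of natural quasi-isomorphisms that preserves marks up to natural homotopy and an admissible sign. Projectivity then replaces the zigzag by a single map, and a unit of $A(G)$ corrects the sign.

Let $V=0$ and omit the localization. In negative degrees every $\kappa$ is the identity and $Y_0$ vanishes, so $\psi-\kappa\colon\bigoplus Y_i\to\bigoplus Q_i$ is bijective. In the other degrees every $\psi$ is the identity, so $\psi-\kappa$ is onto and its kernel projects isomorphically to $Y_k$. Therefore $C(0;\M)$ is quasi-isomorphic to its subcomplex
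\[
\ker(\psi-\kappa)\cong[M_k\xrightarrow{0}M_k\xrightarrow{1}M_k\xrightarrow{0}\cdots].
\]
The required map is $x\mapsto((\res^G_{H_i}x)_i,0)$.

Now let $\rho$ be as in Lemma \ref{lem thom}. If the theorem holds for $V$, then it holds for $V+\rho$, by
\[
\M^{V+\rho}(G)\simeq(\M^\rho)^V(G)\to C(V;\M^\rho)\to C(V+\rho;\M).
\]
If it holds for $V+\rho$, then it holds for $V$, by
\[
\M^V(G)\simeq(\M^{-\rho})^{V+\rho}(G)\to C(V+\rho;\M^{-\rho})\leftarrow C(V;(\M^{-\rho})^\rho)\simeq C(V;\M).
\]
In both cases the marks change only by the sign of Lemma \ref{lem thom} and by the signs from permuting and cancelling smash factors. Every grading is reached from $0$ by such steps.
\end{proof}

\subsection{Examples}
\begin{example}
Let $G=C_{p^2}$ and $V=m(\lambda^1-\lambda^p)$ with $m\geq1$, so that $(d_0,d_1,d_2)=(0,-2m,0)$. Induction Theorem A of \cite{SY} describes $H\M_V^G$ as an extension of $H\M^G_{V-\lambda^1}$ by a quotient of $M_0/(\gamma-1)$. In our complex, a cocycle of degree $0$ is freely determined by $(y_2,q_1,q_0)$. The coboundaries are generated by the multiples of $\gamma-1$ and by $(0,x,-p^{m-1}\res x)$ and $(\tr x,-x,0)$ for $x\in M_1$. Hence
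\[
H\M^G_V\cong\frac{M_2\oplus M_0/(\gamma-1)}{\{(\tr x,-p^{m-1}\res x)\mid x\in M_1\}} .
\]
For $\M=\Z$ this is $\ZZ$ if $m=1$ and $\ZZ\oplus\ZZ/p$ if $m\geq2$, as in \cite{Ze}.
\end{example}

\begin{example}
Suppose that the $M_i$ are torsion-free with trivial Weyl actions, as for the real and complex representation rings. Let $r$ and all $d_i$ be even. Since $\res\tr=p$, the complexes $Y_i$ and $Q_i$ have no odd cohomology. So $H\M^G_{V-r}$ and $H\M^G_{V-r-1}$ are the kernel and cokernel of
\[
\psi-\kappa\colon\bigoplus_{d_i<r}\frac{M_i}{n_iM_i}\oplus\bigoplus_{d_i=r}\frac{M_i}{n_i\tr M_{i-1}}\oplus\bigoplus_{d_i>r}\frac{M_{i-1}}{pn_iM_{i-1}}\longrightarrow\bigoplus_{i<k}\frac{M_i}{n_iM_i}.
\]
\end{example}

\section{The Mackey functor structure}
The Weyl actions are given in Remark \ref{rem weyl}. By transitivity it remains to describe restriction and transfer between $G$ and $G'=H_{k-1}$, for $k\geq1$. Write $C_G$ and $C_{G'}$ for the two complexes attached to $V$ and $\M$. As a graded group, $C_{G'}$ is obtained from $C_G$ by deleting $Y_k$ and $Q_{k-1}$.

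Put $g=g_0=\dots=g_{k-1}$ and $\nu=N_p(g)$. For $i<k$, define operators $R$ and $I$ on $Y_i^e$ and $Q_i^e$ by
\[
(R,I)=(1,\nu)\quad\text{for even }e,\qquad(R,I)=(\nu,1)\quad\text{for odd }e .
\]

\begin{theorem}\label{thm mackey}
The restriction $H\M^G_{V-r}\to H\M^{G'}_{V-r}$ is induced by deleting $y_k$ and $q_{k-1}$ and applying $R$ to the other components. The transfer is induced by applying $I$ to all components and adjoining
\[
y_k=0,\qquad q_{k-1}=\begin{cases}\psi y_{k-1}&\text{if }r-d_{k-1}\text{ is even},\\0&\text{otherwise},\end{cases}
\]
where $y_{k-1}$ is the component of the original cochain.
\end{theorem}
\begin{proof}
The differentials for $G'$ are formed with $g^p$ and $n_i/p$ in place of $g$ and $n_i$. We have $g^p-1=\nu(g-1)$ and $N_{n_i}(g)=\nu N_{n_i/p}(g^p)$. So $R$ and $I$ are chain maps on each $Y_i$ and $Q_i$. They commute with $\psi$, and with $\kappa\colon Y_{i+1}\to Q_i$ for $i<k-1$. This shows that the first formula defines a chain map.

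For the second formula we must also compare the components in $Q_{k-1}$. Let $y$ have degree $e$ in the complex $Y_{k-1}$ of $G'$. If $e$ is even, the two composites give $\psi\nu y-N_p(g)\psi y=0$ and $0$. If $e$ is odd, they give $\psi y$ and $\psi Xy$, which agree by \eqref{eq X}.

The first map preserves the marks at the subgroups of $G'$. The second multiplies them by $\nu$ and has mark zero at $G$, in agreement with \eqref{eq marktr}. Lemma \ref{lem rigid}(1) completes the proof.
\end{proof}

\section{The multiplicative structure}
Let $\M\square\M'\to\M''$ be a pairing, for instance the multiplication of a Green functor. We construct a chain map $C(V;\M)\otimes C(V';\M')\to C(V+V';\M'')$. We use the same letters for the operators on all three complexes, and we follow the conventions of Section \ref{sec per}.

\subsection{Products on \texorpdfstring{$Y_i$}{Yi}}
Fix $i$, and write $n=n_i$ and $g=g_i$. Let $y$ and $y'$ have degrees $e$ and $e'$ in the first two complexes $Y_i$, and put $\ell=\lfloor e/2\rfloor$ and $\ell'=\lfloor e'/2\rfloor$. Define $y*y'\in L_{\ell+\ell'}$ by
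\[
y*y'=\begin{cases}
X^{\ell}(\res y\cdot y')&\text{if }\ell\geq0>\ell',\\
X^{\ell'}(y\cdot\res y')&\text{if }\ell<0\leq\ell',\\
yy'&\text{otherwise}.
\end{cases}
\]
The expression in parentheses is regarded as an element of $L_{\ell'}$ in the first case and of $L_\ell$ in the second. With respect to $*$, define $y\smile y'\in Y_i^{e+e'}$ by
\[
(1,1,t,XT_n)\quad\text{if }e\geq0\text{ or }e'\geq0,\qquad\qquad(1,1,t,T_{pn})\quad\text{if }e,e'<0 .
\]
In the second case all three groups are values at $H_{i-1}$, and this is the cup product of $P_i$.

\begin{lemma}\label{lem Yprod}
The product $\smile$ on $Y_i$ satisfies the Leibniz rule.
\end{lemma}
\begin{proof}
If $e\geq0$ or $e'\geq0$, the Frobenius relation gives $X(y*y')=Xy*y'=y*Xy'$. In particular $Xt^n=X$. The Leibniz rule then consists of the identities \eqref{eq leibniz}, with the last three multiplied by $X$. If $e,e'<0$, all terms of the rule have negative degree, where $\phi$ is the identity. Moreover $\phi$ is multiplicative on pairs of elements of degree at most $0$. So the rule follows from the one in $P_i$.
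\end{proof}

The maps $\psi$ and $\phi$ are multiplicative only up to homotopy. To write down the homotopies we use the following operators on values at $H_{i-1}$:
\[
\Theta=\sum_{v=0}^{pn-1}\lfloor v/n\rfloor g^v,\qquad\Theta^-=\Theta-(p-1)N_{pn}(g),\qquad\Sigma_m=\sum_{v=0}^{m-1}p^{m-1-v}\Phi^v .
\]
Put
\begin{align*}
h_\psi(y,y')&=p^{-\ell-1}\tr(\Theta\Sigma_{-\ell'}y\cdot y')\qquad\text{if }e,e'<0\text{ and }e\text{ is odd},\\
h_\phi(y,y')&=\begin{cases}
-\res y\cdot\Theta\Sigma_\ell\,\phi y'&\text{if }e\geq0\text{ is even and }e'\text{ is odd},\\
\res y\cdot g\Theta\Sigma_\ell\,\phi y'&\text{if }e\geq0\text{ is odd and }e'\text{ is odd},\\
-\Theta^-\Sigma_{\ell'}y\cdot\res y'&\text{if }e<0\text{ is odd and }e'\geq0,
\end{cases}
\end{align*}
and let both be zero in all other cases. They take values in degree $e+e'-1$ of $Q_i$ and $P_i$ respectively. For such a map $h$, write
\[
Dh(y,y')=\partial h(y,y')+h(\partial y,y')+(-1)^eh(y,\partial y').
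\]

\begin{lemma}\label{lem homotopy}
For $f=\psi$ and $f=\phi$ we have $Dh_f(y,y')=f(y\smile y')-fy\smile fy'$.
\end{lemma}
\begin{proof}
Directly from the definitions,
\[
\Phi^2=p\Phi,\qquad(g-1)\Theta=(g-1)\Theta^-=p-\Phi,\qquad\Sigma_{m+1}=p\Sigma_m+\Phi^m=\Phi\Sigma_m+p^m .
\]
Also $\Sigma_0=0$ and $(p-\Phi)\Sigma_m=p^m-\Phi^m$. Grouping the exponents into blocks of length $n$ gives
\[
T_{pn}=\Phi(st)T_n+N_n(s)N_n(t)\sum_{0\leq u<v<p}s^{un}t^{vn}.
\]
When $s^{pn}=t^{pn}=1$, this specializes to
\begin{equation}\label{eq blocks}
T_{pn}=\begin{cases}
\Phi(t)T_n+N_n(s)\Theta(t)&\text{if }s^n=1,\\
\Phi(s)T_n-N_n(t)\Theta^-(s)&\text{if }t^n=1,\\
pT_n+N_n(t)\Theta(s)&\text{if }(st)^n=1.
\end{cases}
\end{equation}

Call the right side of the claimed equation the \emph{defect}. For $f=\psi$ with $e\geq0$ or $e'\geq0$, the defect vanishes by \eqref{eq X} and the Frobenius relation, and $Dh_\psi=0$. For $f=\phi$ with $e,e'<0$, the defect vanishes by definition, and $Dh_\phi=0$ because $\Sigma_0=0$.

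Three cases remain. In each of them, a term of $Dh$ whose arguments leave the case vanishes, in agreement with the value $\Sigma_0=0$. If $h$ has the form $(0,B,0,-tB)$, then the first three values of $Dh$ are $(\Delta,\Delta,t\Delta)$ with $\Delta=(t-1)B$. If $h$ has the form $(0,0,B,B)$, the same holds with $\Delta=(s-1)B$.

\emph{Case 1: $f=\phi$ and $e\geq0$.} We write all maps as polynomials applied to $\res y\otimes\phi y'$, so that $s^n=1$. Put $\Delta=\Phi(t)^\ell-p^\ell$. By \eqref{eq X} and \eqref{eq blocks} the defect is
\[
\bigl(\Delta,\ \Delta,\ t\Delta,\ \Phi(t)^{\ell+1}T_n-p^\ell T_{pn}\bigr)=\bigl(\Delta,\ \Delta,\ t\Delta,\ -p^\ell N_n(s)\Theta(t)\bigr).
\]
The homotopy has the first form, with $B_\ell=-\Theta(t)\Sigma_\ell(t)$, and $(t-1)B_\ell=\Delta$. By \eqref{eq leibniz}, \eqref{eq blocks} and $\Delta\Phi(t)=0$, the fourth value of $Dh_\phi$ is
\[
-tN_{pn}(st)B_\ell+N_n(s)B_{\ell+1}=N_n(s)(B_{\ell+1}-pB_\ell)+\Delta T_{pn}=N_n(s)\Theta(t)\bigl(\Delta-\Phi(t)^\ell\bigr).
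\]
This equals the fourth value of the defect.

\emph{Case 2: $f=\phi$ and $e<0\leq e'$.} We apply polynomials to $y\otimes\res y'$, so that $t^n=1$. With $\Delta=\Phi(s)^{\ell'}-p^{\ell'}$, the defect is
\[
\bigl(\Delta,\ \Delta,\ t\Delta,\ p^{\ell'}N_n(t)\Theta^-(s)\bigr).
\]
The homotopy has the second form, with $B_{\ell'}=-\Theta^-(s)\Sigma_{\ell'}(s)$, and $(s-1)B_{\ell'}=\Delta$. The fourth value of $Dh_\phi$ is
\[
N_{pn}(st)B_{\ell'}-N_n(t)B_{\ell'+1}=N_n(t)(pB_{\ell'}-B_{\ell'+1})+\Delta T_{pn}=N_n(t)\Theta^-(s)\bigl(\Phi(s)^{\ell'}-\Delta\bigr),
\]
as required.

\emph{Case 3: $f=\psi$ and $e,e'<0$.} We apply polynomials to $y\otimes y'$, multiply, and then transfer. So we may assume $(st)^n=1$, and hence $\Phi(s)=\Phi(t)$. Put $m=-\ell'\geq1$ and omit the common factor $p^{-\ell-1}$. We have $\tr y\cdot\tr y'=\tr(\Phi y\cdot y')$. So with $\Delta=p^{m-1}(p-\Phi(s))$, the first three values of the defect are $(\Delta,\Delta,t\Delta)$. The fourth is
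\[
p^{m-1}(T_{pn}-\Phi(s)T_n)=p^{m-1}\Theta(s)\bigl((s-1)T_n+N_n(t)\bigr)=p^{m-1}\Theta(s)N_n(st).
\]
The homotopy has the second form, with $B_m=\Theta(s)\Sigma_m(s)$, and $(s-1)B_m=\Delta$. Since $s-1$ annihilates $\Phi(s)\Theta(s)$, we have $N_{pn}(t)B_{m-1}=N_n(st)\Phi(s)B_{m-1}$. So the fourth value of $Dh_\psi$ is
\[
N_n(st)B_m-N_{pn}(t)B_{m-1}=N_n(st)\bigl(B_m-\Phi(s)B_{m-1}\bigr)=p^{m-1}\Theta(s)N_n(st).\qedhere
\]
\end{proof}

\subsection{The product formula}
Let $x'$ have degree $e'$ in the complex $Y_i$ or $Q_i$ attached to $V'$ and $\M'$. Put $\widehat{x'}=(-1)^{d_ie'}x'$, where $d_i=\dim V^{H_i}$ refers to the first factor. There is one exception: if $V$ is non-orientable and $x'\in Y_k$, put $\widehat{x'}=\gamma x'$.

\begin{theorem}\label{thm product}
The product $H\M^G_{V-r}\otimes H\M'^G_{V'-r'}\to H\M''^G_{V+V'-r-r'}$ is induced by $(y,q)\otimes(y',q')\mapsto(y'',q'')$, where
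\begin{align*}
y_i''&=y_i\smile\widehat{y_i'},\\
q_i''&=q_i\smile\psi\widehat{y_i'}+(-1)^r\kappa y_{i+1}\smile\widehat{q_i'}+h_\psi(y_i,\widehat{y_i'})-\iota h_\phi(y_{i+1},\widehat{y_{i+1}'}).
\end{align*}
In particular, this formula gives the ring $H\R^G_\star$ for every Green functor $\R$.
\end{theorem}
\begin{proof}
Write $x\bullet x'=x\smile\widehat{x'}$. By Lemma \ref{lem Yprod}, this satisfies the Leibniz rule on $Y_i$ and on $Q_i$ for the shifted degree $e+d_i$. In the exceptional case we use that $d_k$ is even and that $\gamma$ is a chain automorphism.

For $y,y'$ of degrees $e,e'$ in the complexes $Y_{i+1}$, we claim that
\[
\kappa y\bullet\kappa y'=\iota(\phi y\smile\phi\widehat{y'}).
\]
The constant $c_i$ is multiplicative in $V$. So the claim is clear if $d_i-d_{i+1}$ and $d_i'-d_{i+1}'$ are both even. Otherwise $p=2$, $i=k-1$ and $\alpha$ is the sign representation. Then $d_k,d_k'$ are even, while $d_i,d_i'$ have the parities of the multiplicities $b,b'$ of $\alpha$. The cup product on $\Per_2$ is $(1,1,t,t)$. Therefore the left side is
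\[
(-1)^{be+b'e'+b(e'+b')+b'(e+b)}(c_ic_i')^{-1}\,\phi y\cdot\gamma^{e+b}\phi y'.
\]
The exponent is congruent to $(b+b')(e+e')$ modulo $2$, so this equals the right side.

Let $h(y,y')$ be the last two terms of $q''_i$ together. We suppress the indices. Lemma \ref{lem homotopy} and the claim give
\[
\partial h(y,y')+h(\partial y,y')+(-1)^rh(y,\partial y')=\psi(y\bullet y')-\psi y\bullet\psi y'-\kappa(y\bullet y')+\kappa y\bullet\kappa y'.
\]
Let $z=(y,q)$ and $z'=(y',q')$, and consider $\delta(zz')-\delta z\cdot z'-(-1)^rz\cdot\delta z'$. Its components in the $Y_i$ vanish. In its components in the $Q_i$, the terms containing $q$ or $q'$ cancel by the Leibniz rule. The other terms are
\[
(\psi-\kappa)(y\bullet y')-(\psi y-\kappa y)\bullet\psi y'-\kappa y\bullet(\psi y'-\kappa y')
\]
minus the left side of the previous equation. They also cancel. So our formula is a natural chain map.

Finally, a product $Y_i^e\otimes Y_i^{-e}\to Y_i^0$ lies in the image of the transfer unless $e=0$, and for $e=0$ it is the given pairing. So the formula is multiplicative on marks, and Lemma \ref{lem rigid}(2) applies.
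\end{proof}

\begin{example}
Let $\rho=\lambda^{p^j}$ with $j<k$. The Euler class $a_\rho\in H^0C(-\rho;\R)$ and the orientation class $u_\rho\in H^{-2}C(-\rho;\R)$ of \cite{SY} are represented by the cocycles with $q=0$ and
\[
a_\rho\colon\ y_i=\begin{cases}p^{j-i}&i\leq j,\\1&i>j,\end{cases}\qquad\qquad
u_\rho\colon\ y_i=\begin{cases}1&i\leq j,\\\tr_{H_j}^{H_{i-1}}(1)&i>j.\end{cases}
\]
It is enough to check this for $\R=\A$. There the two groups are $A(G)/\tr^G_{H_j}A(H_j)$ and $A(H_j)$, and both are detected by marks. Theorem \ref{thm product} now gives the action of these classes on $H\M_\star$ in every degree.
\end{example}

\section{Minimal complexes, vanishing and \texorpdfstring{$a$}{a}-isomorphism regions}
For a grading $V$ put $J_k=\{d_k\}$, and for $i<k$ put
\[
J_i=\{r\in\ZZ\mid d_{i+1}<r\leq d_i\ \text{ or }\ d_i\leq r<d_{i+1}\}.
\]
Let $\uS_i$ be the Mackey functor with value $\FF_p$ at $H_i$ and $0$ elsewhere.

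\begin{theorem}\label{thm minimal}
\leavevmode
\begin{enumerate}
\item Suppose that $\M$ is $p$-local or that all $c_i=1$. Then $C(V;\M)$ is naturally quasi-isomorphic to a complex whose term of degree $r$ is $\bigoplus_{i:\,r\in J_i}M_i$.
\item The group $(H\uS_i)^G_{V-r}$ is $\FF_p$ if $r\in J_i$ and zero otherwise. Hence every cellular model of $S^V$ has a cell of type $G/H_i$ in each dimension $r\in J_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may omit the localization in $Q_i$. We may also replace $Y_k$ by its subcomplex in degrees at most $0$, since the quotient is contractible. Fix $r$. The summand $Q_i^{r-d_i}$ of $C^{r+1}$ receives an isomorphism from $Y_i^{r-d_i}$ if $r\geq d_i$, and from $Y_{i+1}^{r-d_{i+1}}$ if $r<d_{i+1}$. Match it with the first of these if possible, and otherwise with the second if possible. No summand is matched twice.

Let $F$ be the part of $\delta$ from the matched summands of the $Y_i$ to the matched summands of the $Q_i$. If $Q_i$ has a match of the first kind, then $Q_{i-1}$ cannot have one of the second kind. If $Q_i$ has a match of the second kind, then $Q_{i+1}$ cannot have one of the first kind. So $F$ is the direct sum of an upper and a lower bidiagonal matrix, both with invertible diagonal, and $F$ is invertible.

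Let $B$ be the sum, over all $r$, of the matched summands of the $Y_i$. Then $B\oplus\delta B$ is a contractible subcomplex, and the unmatched summands form a graded complement to it. These summands are $Y_k^0$, the $Q_i^{r-d_i}\subset C^{r+1}$ with $d_{i+1}\leq r<d_i$, and the $Y_{i+1}^{r-d_{i+1}}\subset C^r$ with $d_i\leq r<d_{i+1}$. So the quotient complex has the stated terms. Its differential is the Schur complement of $F$ in $\delta$.

(2) For $i=k$ only the part of $Y_k$ in degrees at least $0$ is nonzero, and the claim is clear. For $i<k$ the nonzero parts are $Y_i^{\geq0}$, $Y_{i+1}^{<0}$ and $Q_i$, and all differentials $\partial$ vanish. In degree $r$, the map $\psi-\kappa$ has kernel $\FF_p$ if $d_i\leq r<d_{i+1}$ and cokernel $\FF_p$ if $d_{i+1}\leq r<d_i$. Otherwise it is bijective.
\end{proof}

\begin{corollary}
Let $W\in RO(G)$.
\begin{enumerate}
\item We have $H\M^G_W=0$ for all $\M$ if and only if the numbers $\dim W^H$, for $H\subset G$, are all positive or all negative.
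\item Let $\rho$ be an irreducible real representation with kernel $H_j\neq G$. The map $a_\rho\colon H\M_W\to H\M_{W-\rho}$ is an isomorphism of Mackey functors for all $\M$ if and only if the numbers $\dim W^H$, for $H\subset H_j$, are all negative or all greater than $\dim\rho$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The union of the $J_i$ is the interval from $\min d_i$ to $\max d_i$. For $r$ in this interval, some $(H\uS_i)^G_{V-r}$ is nonzero. For $r$ outside it, $H\M^G_{V-r}$ vanishes $p$-locally by Theorem \ref{thm minimal}, and it vanishes after inverting $p$ by \eqref{eq split}.

(2) The condition says that $H\M^K_{W-v}=0$ for all $\M$, all $K\subset H_j$ and $0\leq v\leq\dim\rho$. So it is sufficient, by the cofibre sequence $S(\rho)_+\to S^0\to S^\rho$. This is the argument of \cite[Section 3]{SY}.

Conversely, suppose that $a_\rho$ is always an isomorphism. It is zero at level $H_j$, so its source and target vanish there for each $\uS_i$. By the proof of (1), the only possibility not listed is that $\dim\rho=2$ and $\dim W^H=1$ for all $H\subset H_j$. In that case $H_j$ does not have index $2$, so $d=\dim W^{H_{j+1}}$ is odd. Take $\M=\uS_j$ at level $H_{j+1}$. By Theorem \ref{thm minimal}(2), the source is nonzero exactly when $d<0$, and the target exactly when $d>0$. This is a contradiction.
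\end{proof}

\begin{remark}\label{rem noncyclic}
For a non-cyclic $p$-group, the number of cells of $S^V$ in a single dimension cannot be bounded independently of $V$. Such a group has a quotient $E\cong C_p\times C_p$. Let $\M$ have value $\FF_p$ at the kernel and $0$ elsewhere. Let $V$ be the sum of $m$ copies of the reduced regular representation of $E$. The singular set $\Sigma$ of the $E$-space $S^V$ consists of $p+1$ spheres of dimension $m(p-1)$ glued along $S^0$. In degrees below $m$, the cohomology $H^*(S^V,\Sigma;\FF_p)$ is therefore a trivial module of rank $p$ in degree $2$. The Bredon cohomology of $S^V$ with coefficients in $\M$ is the Borel $E$-cohomology of this pair. For $2\leq r<m$ its degree $r$ part is $H^{r-2}(E;\FF_p)^{\oplus p}$, of dimension $p(r-1)$.
\end{remark}

\section{Arbitrary cyclic groups}\label{sec cyclic}
Now let $G$ be any finite cyclic group. Let $p$ run through a nonempty finite set of primes that contains the prime divisors of $|G|$. We use the same set for the subgroups of $G$. Write $G=G_p\times G_{p'}$, where $G_p$ is the Sylow subgroup, and put $m_p=|G_{p'}|$.

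Let $V$ be a grading and $L\subset G_{p'}$. The terms of $V$ on which $L$ acts trivially form a grading $V^L$, which we restrict to $G_p$. Consider the $G_p$-Mackey functor
\begin{equation}\label{eq ML}
K\longmapsto\Bigl(\M(K\times L)\Big/\sum_{L'\subsetneq L}\tr_{K\times L'}^{K\times L}\M(K\times L')\Bigr)[1/m_p].
\end{equation}
Let $\M_{p,L}$ be its summand on which $G_{p'}$ acts by the character $\det V^L$. The mark at $K$ of a class in $H^rC_{G_p}(V^L;\M_{p,L})$ determines an element of $\overline M(K\times L)[1/|G|]$.

\begin{theorem}\label{thm cyclic}
For every Mackey functor $\M$, the group $H\M^G_{V-r}$ is naturally isomorphic to the group of families
\[
(z_{p,L})\in\prod_p\prod_{L\subset G_{p'}}H^rC_{G_p}(V^L;\M_{p,L})
\]
with the following property: for every $H\subset G$ with $\dim V^H=r$, the element $\chi_{H_p}(z_{p,H_{p'}})$ of $\overline M(H)[1/|G|]$ is independent of $p$. Here $H_p=H\cap G_p$ and $H_{p'}=H\cap G_{p'}$.

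Products are computed in each factor by Theorem \ref{thm product}. Let $G'\subset G$ have prime index $l$. In the factors with $p=l$, restriction and transfer are given by Theorem \ref{thm mackey}. In the factors with $p\neq l$ and $L\subset G'$, they are induced by the inclusion of coefficients and by $\sum_{x\in G_{p'}/G'_{p'}}\det(x|V^L)\,x$, respectively. The factors with $L\not\subset G'$ are discarded by restriction, and a transfer is zero in them.
\end{theorem}
\begin{proof}
Put $D=H\M^G_{V-r}$. Apply \eqref{eq split} for the group $G_{p'}$ to each term of the complex $\N=\M^V(G_p\times-)[1/m_p]$. The complex $\overline N(L)$ is the $G_p$-equivariant cochain complex of $S^{V^L}$ with coefficients in \eqref{eq ML}. One of $G_p$ and $G_{p'}$ has odd order and so lies in $\ker\alpha$. By Remark \ref{rem weyl}, an element $x\in G_{p'}$ acts on the cohomology of $\overline N(L)$ as $\det(x|V^L)$ times its action on the coefficients. Taking invariants is exact, so Theorem \ref{thm main} gives
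\[
D[1/m_p]\cong\prod_{L\subset G_{p'}}H^rC_{G_p}(V^L;\M_{p,L}).
\]
This isomorphism is given by restrictions and by passing to quotients by transfers. It therefore preserves products and marks, and it commutes with restriction and transfer in the variable $G_p$. The formulas for $p\neq l$ follow from the double coset formula, as in \eqref{eq marktr}.

The integers $m_p$ generate the unit ideal. For distinct primes $p$ and $l$, the product $m_pm_l$ has the same prime divisors as $|G|$. By the sheaf property of localization, $D$ is the group of families in $\prod_pD[1/m_p]$ whose members all have the same image in $D[1/|G|]$. Equality in the last group is detected by the marks, by \eqref{eq split}.
\end{proof}

\end{document}
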